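\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\step}[1]{\smallskip\noindent{\it #1}\ }
\begin{document}

{\bf Majority rule with power-law noise on Barab\'asi-Albert networks: exact relaxation laws, a phase transition and exponentially long memory}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small Abstract: We analyse majority rule with power-law noise on Barab\'asi-Albert networks of $N$ sites, where simulations suggested that no phase transition occurs. On {\it directed} networks with noise exponent $\alpha=1$ we find the scaling limit of the magnetisation on the time scale $\ln N$, for every noise amplitude and every connection number $m\ge2$. For $\alpha<1$ and $m\ge3$ we prove that a transition does occur, and we determine the critical amplitude and the stationary magnetisation exponent exactly. On {\it undirected} networks we prove, for every $m\ge2$, that the magnetisation survives weak noise for a time exponential in $N$, even if an adversary chooses the flipped spins.}

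\bigskip
{\bf Introduction}

We study Ising spins that follow the majority of their neighbours on Barab\'asi-Albert (BA) networks \cite{ba}, while a power-law distributed number of spins is flipped at each step. Stauffer and Ku{\l}akowski \cite{sk} introduced this dynamics on the square lattice and observed a phase transition. Lima \cite{lima} simulated it on BA networks and reported none. In his runs the magnetisation stayed constant on {\it undirected} networks, and decayed exponentially on the {\it directed} networks of Sumour and Shabat \cite{ss}. We know of no rigorous result for this model.

Constant noise gives the majority-vote model, which has been treated on BA networks by simulation \cite{mv} and by mean-field theory \cite{chen}. Ding and Huang \cite{dh} proved non-ergodicity at small noise on infinite regular trees of degree at least three. Abdullah, Bode and Fountoulakis \cite{abf} proved that noiseless majority reaches consensus on undirected BA networks with $m\ge5$, from a sufficiently biased independent start, and asked about adversarial placements. On directed networks the closest theorems concern broadcasting, where each site receives its spin only once. Makur, Mossel and Polyanskiy \cite{mmp} found the noise threshold of majority rule on layered networks. Briend, Devroye and Lugosi \cite{bdl} found it for uniform attachment, by a static version of our recursion (\ref{rec}).

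The model is as follows. Site 1, the seed, has $m\ge2$ loops. Site $n+1$ sends $m$ edges to independent targets, choosing $j\le n$ with probability $d_j(n)/2mn$, where $d_j(n)$ is the current degree. In the directed network the neighbours of a site are its targets. In the undirected network they are all adjacent sites. Edges count with multiplicity.

At step $t$ all spins $S_t(i)=\pm1$ simultaneously take the majority sign of their neighbours, with a fair coin at ties as in \cite{sk}. Then a Poisson number of flips, with mean $Nz_t$, hits uniformly chosen spins. For independent uniform $r_t\in(0,1)$,
\begin{equation}
z_t=T\,r_t^{1/(1-\alpha)}\quad(\alpha<1),\qquad z_t=T\,N^{r_t-1}\quad(\alpha=1).
\end{equation}
Thus, given $z_t$, each spin is multiplied by an independent sign of mean $\rho_t=e^{-2z_t}$. The seed, the parallel update and the Poisson rounding are our conventions, since \cite{lima} does not specify them. We write $M_t=\sum_iS_t(i)$ and $L=\ln N$. The abbreviation w.h.p.\ means with probability tending to one as $N\to\infty$, and $c,C$ are positive constants independent of $N$.

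\bigskip
{\bf Results}

Let $f(x)$ be the mean of the majority of $m$ independent spins of mean $x$. This function is odd, $f(1)=1$, and with $k=\lceil m/2\rceil$,
\begin{equation}
f'(x)=a(1-x^2)^{k-1},\qquad a=(2k-1)\binom{2k-2}{k-1}4^{1-k}.
\end{equation}
So $f(x)=x$ for $m=2$, while $a>1$ and $f'(\pm1)=0$ for $m\ge3$. We extend $f$ by $\pm1$ outside $[-1,1]$.

Let $\Lambda(u)$ be the driftless subordinator with L\'evy measure $dz/z$ on $(0,T]$, a rescaled Dickman subordinator \cite{csz}, and put $\Lambda(u)=0$ for $u\le0$. Let $\Sigma(u)=(-1)^{\Pi(\Lambda(u))}$, where $\Pi$ is an independent unit Poisson process.

\head{Theorem 1 (directed, $\alpha=1$).} {\it Let $T>0$ and start with all spins up. The finite-dimensional distributions of $M_{\lfloor uL\rfloor}/N$, $u>0$, converge to those of
\[
e^{-2[\Lambda(u)-\Lambda(u-1/2)]}\,\Sigma(u-\tfrac12)\quad(m=2),\qquad\quad \Sigma(u-\kappa_m)\quad(m\ge3),
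\]
where $\kappa_m\in(0,\infty)$ depends only on $m$.}

\smallskip
Put $g=\int_0^T(1-e^{-2z})\,dz/z$. Then $\E M/N$ tends to $e^{-gu}$ for $m=2$, and to $e^{-g\max(u-\kappa_m,0)}$ for $m\ge3$. For $m\ge3$ a single sample stays fully magnetised at typical times, and only its sign is lost. For $m=2$ and $u\ge1/2$, $\E|M|/N$ tends to $e^{-g/2}$, which is of order $T^{-1/2}$ for large $T$.

\head{Theorem 2 (undirected).} {\it Let $m\ge2$ and $\eps_0>0$. There are $\delta,c>0$ such that the network has the following property w.h.p. Start with at most $\delta N$ down spins. After each majority step, let any set of at most $\delta N$ spins be flipped, chosen with full knowledge of the network and the past. Then, with probability at least $1-e^{-cN}$, we have $M_t\ge(1-\eps_0)N$ for all $t\le e^{cN}$.}

\smallskip
After decreasing $c$, this covers the noise (1) for every $\alpha\le1$ and $T\le\delta/2$. It also covers the parallel majority-vote model at low noise. The time scale is optimal: a step with $z_t\ge T/2$ produces any given configuration with probability at least $e^{-CN}$.

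\head{Theorem 3 (directed, $\alpha<1$).} {\it Put
\[
\lambda=\ln a-\frac{2(1-\alpha)}{2-\alpha}\,T,\qquad T_c=\frac{2-\alpha}{2(1-\alpha)}\ln a,\qquad \beta=\min\Big\{1,\frac{1+e^\lambda}2\Big\}.
\]
(a) Start with all spins up, and let $X_0=1$, $X_t=\rho_tf(X_{t-1})$. For fixed $t$, $M_t/N-X_t\to0$ in probability. As $t\to\infty$, $X_t$ converges in law. The limit is almost surely positive if $T<T_c$, and is zero if $T\ge T_c$.

\noindent(b) In the stationary state, let $\langle\cdot\rangle$ be the average given the network and the $z_t$. Then $\ln\langle|M_0|\rangle/\ln N\to\beta$ in probability. In particular, $\beta<1$ exactly when $T>T_c$.}

\smallskip
We have $T_c>0$ for every $m\ge3$. For example, $T_c=\ln(35/16)$ for $m=7$ and $\alpha=0$.

\head{The growth recursion.}
In the directed network the first $n$ sites evolve autonomously, so we may let the network grow beyond $N$. Let $\mathcal F_n$ contain all $z_t$ together with the edges and complete histories of the first $n$ sites. For the start with all spins up, set $S_t\equiv1$ and $z_t=0$ for $t\le0$. Put
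\[
x_t(n)=\frac1{2mn}\sum_{j\le n}d_j(n)S_t(j),\qquad \gamma_n=\frac1{2n+2}.
\]
Site $n+1$ adds $m$ to its own degree and one to that of each target. Given $\mathcal F_n$, its spin $S_t(n+1)$ has mean $\rho_tf(x_{t-1}(n))$, and each target has mean spin $x_t(n)$. Hence
\begin{equation}\label{rec}
x_t(n+1)=(1-\gamma_n)x_t(n)+\gamma_n\big[\rho_tf(x_{t-1}(n))+\xi_t(n+1)\big],
\end{equation}
where the $\xi_t(n+1)$ are martingale differences in $n$, bounded by 4. Likewise
\begin{equation}\label{mag}
M_t=\rho_t\sum_{n<N}f(x_{t-1}(n))+O(\sqrt N)\quad\text{in mean square, given the }z_t.
\end{equation}

Define $s_1=0$ and $e^{s_n-s_{n+1}}=1-\gamma_n$, so that $s_n=\frac12\ln n+O(1)$. Put $y_t(s)=x_t(n)$ on $[s_n,s_{n+1})$ and $y_t(s)=x_t(1)$ for $s<0$. Solving (\ref{rec}) gives
\begin{equation}\label{sol}
x_t(n)=e^{-s_n}x_t(1)+\rho_t\int_0^{s_n}e^{s-s_n}f(y_{t-1}(s))\,ds+\sum_{j<n}c_{jn}\xi_t(j+1),
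\end{equation}
with $c_{jn}=\gamma_je^{s_{j+1}-s_n}\le C/\sqrt{jn}$. The last sum has variance at most $C\ln n/n$. By Azuma's inequality it exceeds $n^{-1/4}$ in modulus with probability at most $2e^{-c\sqrt n/\ln n}$. Set
\[
Q[y](s)=\int_0^\infty e^{-w}f(y(s-w))\,dw,\qquad K=\lceil(\ln L)^3\rceil .
\]
A union bound shows that, for fixed $u$, w.h.p.
\begin{equation}\label{approx}
|y_t(s)-\rho_tQ[y_{t-1}](s)|\le Ce^{-s/2}\qquad\text{for all }t\le uL,\ s\ge s_K .
\end{equation}

\head{Proof of Theorem 1.}
Here $z_t$ has density $1/(Lz)$ on $[T/N,T]$. Taking Laplace transforms, $\sum_{t\le uL}z_t$ converges to $\Lambda(u)$ in finite-dimensional distributions. The seed changes only through the noise, so jointly $S_{\lfloor uL\rfloor}(1)$ converges to $\Sigma(u)$.

Call a time interval {\it quiet} if none of the first $K$ spins is flipped by the noise in it and its $z_t$ sum to at most $L^{-1/8}$. Since $\E z_t\le T/L$, any given interval of length $O(L^{3/4})$ is quiet w.h.p. After $K$ steps of a quiet interval the first $K$ spins agree with the seed, by induction on the site. Fix $t=\lfloor uL\rfloor$.

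\step{The case $m=2$.} Recursion (\ref{rec}) is linear. Let $B$ be a sum of independent Bernoulli variables with means $\gamma_i$, $K\le i<n$. Iteration gives
\[
x_t(n)=\sum_j\Prob(B=j)\,\rho_t\rho_{t-1}\cdots\rho_{t-j+1}\,x_{t-j}(K)+\text{error},
\]
where the error is a martingale with variance at most $16\sum_{i\ge K}\gamma_i^2\to0$. Uniformly in $N/L\le n\le N$, w.h.p.\ $|B-L/2|\le L^{2/3}$. The times within $2L^{2/3}$ of $t-L/2$ form a quiet interval w.h.p. So $x_t(n)$ differs from
\[
\exp\Big(-2\sum_{t-L/2<i\le t}z_i\Big)\,S_{t-\lfloor L/2\rfloor}(1)
\]
by $o(1)$ in mean. Applying this at time $t-1$ in (\ref{mag}) proves the claim.

\step{The case $m\ge3$.} We need a travelling wave for $Q$. Such waves go back to Lui \cite{lui}, and we include a proof for our one-sided kernel.

\head{Lemma 1.} {\it There are $v>0$ and a $C^1$ function $\varphi:\mathbb R\to[-1,1]$ with $\varphi'>0$, $\varphi(0)=0$, $1-|\varphi(s)|\le C/|s|$ and $Q[\varphi]=\varphi(\cdot-v)$.}

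\step{Proof.} Let $\mathcal K_B$ be the set of nondecreasing 2-Lipschitz functions $\varphi:\mathbb R\to[-1,1]$ with $\varphi(0)=0$ and $W(\varphi):=\int(1-|\varphi|)\le B$. They satisfy $1-|\varphi(s)|\le B/|s|$, and $\mathcal K_B$ is convex and compact in the uniform norm. The derivative $Q[\varphi]'=f(\varphi)-Q[\varphi]$ lies in $[0,2]$ and is positive wherever $\varphi>-1$. As $Q[\varphi](0)<0$, the function $Q[\varphi]$ has a unique zero $v(\varphi)>0$. Hence $\Phi\varphi=Q[\varphi](\cdot+v(\varphi))$ depends continuously on $\varphi$. We show that $\Phi$ preserves $\mathcal K_B$ for large $B$.

Write $W=W(\varphi)$. Let $Y$ have distribution function $(1+f(\varphi))/2$, and let $Z+1$ be an independent standard exponential variable. Then $Y+Z+1$ has distribution function $(1+Q[\varphi])/2$. A median minimises the mean absolute deviation, so
\[
W(\Phi\varphi)\le2\E|Y-y+Z|\quad\text{for every }y.
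\]
Also $2\E|Y|=W-D$, where
\[
D=\int\big(|f(\varphi)|-|\varphi|\big)\ge c\int|\varphi|(1-|\varphi|)\ge c_0>0
\]
by the Lipschitz bound. Taking $y=0$ gives $W(\Phi\varphi)\le W-D+2$.

Suppose $D<2$. Then the interval $\{|\varphi|\le1/2\}$ has length at least $W-C$, and the integral of $|\varphi|$ over it is at most $C$. For fixed $R$ and large $W$, monotonicity gives $|\varphi|\le C/W$ on $[0,2R]$ or on $[-2R,0]$. Let $y$ be the midpoint of that interval. Then $\E|Y-y|\le\E|Y|+CR/W$ and $\Prob(|Y-y|<R)\le C/W$. Since $\E Z=0$,
\[
W(\Phi\varphi)\le W-c_0+C(R+1)/W+4\E[\,|Z|;\,|Z|>R\,].
\]
Choosing $R$ and then $B_0$ large, we get $W(\Phi\varphi)\le W$ whenever $W\ge B_0$. So $\mathcal K_{B_0+2}$ is invariant, and Schauder's theorem gives a fixed point. For it, $\varphi(s+v)>-1$ implies $\varphi(s)>-1$. Thus $\varphi>-1$ and $\varphi'>0$ everywhere. $\square$

\smallskip
Next we build subsolutions in the manner of Fife and McLeod \cite{fm}. Put $\psi_{A,B}(s)=\min\{\varphi(s-A),-\varphi(s-B)\}$, a plateau on $[A,B]$.

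\head{Lemma 2.} {\it There are $\theta_0\in(0,1/4]$ and $C_1\le v/2\theta_0$ such that, for $0\le\theta\le\theta_0$ and $B-A\ge\ell\ge1$,}
\begin{gather}
Q[\pm\varphi-\theta]\ge\pm\varphi(\cdot-v\mp C_1\theta)-\theta/2,\label{one}\\
Q[\psi_{A,B}-\theta]\ge\psi_{A+v+C_1\theta,\;B+v-C_1\theta}-\theta/2-C/\ell.\label{two}
\end{gather}

\step{Proof.} Choose $R_0$ and $\theta_0$ so that $f'\le1/4$ within $\theta_0$ of $\varphi(s)$ whenever $|s|\ge R_0$. Then
\[
|Q[\varphi\pm\theta](s)-\varphi(s-v)|\le\theta/4+a\theta\int_0^\infty e^{-w}{\bf1}\{|s-w|<R_0\}\,dw .
\]
The last term is at most $\theta/4$ outside a compact set. On compact sets $\varphi'$ is bounded below, so a shift by $C_1\theta$ compensates for that term. Decreasing $\theta_0$ and using oddness gives (\ref{one}).

If $s\le(A+B)/2$, then $\psi_{A,B}\ge\varphi(\cdot-A)-C/\ell$ on $(-\infty,s]$. Otherwise $\psi_{A,B}\ge-\varphi(\cdot-B)-C/\ell$ on $[s-\ell/4,s]$, and the rest of the kernel has mass $e^{-\ell/4}$. As $f$ is Lipschitz, (\ref{two}) follows. $\square$

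\smallskip
Put $\kappa_m=1/2v$, $\ell=L^{3/4}$, $t_0=t-\lfloor s_N/v\rfloor$ and $t_1=t_0+\lceil3\ell/v\rceil$. Since $t_0=t-\kappa_mL+O(1)$, it suffices to show that $M_t/N-S_{t_0}(1)\to0$ in probability. We assume (\ref{approx}), and that the $K+\lceil10\ell/v\rceil$ steps ending at $t_1$ are quiet. By symmetry, let the seed be up during them. Let $R$ be a large constant with $|\varphi(\pm R)|\ge1-\theta_0$.

\step{Creating a plateau.} During the last $\lceil10\ell/v\rceil$ of these steps, $y_i=1$ on $(-\infty,s_K]$. At their start, $y_i\ge-\varphi(\cdot-B)-\theta_0$ with $B=-R$. By (\ref{approx}) and (\ref{one}) this bound persists, with $B$ growing by $v/2$ at each step. Hence $y_{t_1}\ge\psi_{2\ell,4\ell}-\theta_0$.

\step{Ordinary steps.} Choose $z_*\le\theta_0/8$ and $c_*>0$ such that $e^{-2z_*}f(x)\ge(1+2c_*)x$ on $[0,1-\theta_0]$. Call step $i$ a {\it shock} if $z_i>z_*$. Suppose that $y_i\ge\psi_{A,B}-\theta$ with $A\ge\ell$, $B-A\ge\ell$ and $\theta\le\theta_0$, and that step $i+1$ is not a shock. Then
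\begin{equation}\label{ord}
y_{i+1}\ge\psi_{A+v+C_1\theta,\;B+v-C_1\theta}-\theta',\qquad\theta'=\theta/2+2z_{i+1}+C/\ell\le\theta_0 .
\end{equation}
For $s\ge\ell/2$ this follows from (\ref{approx}) and (\ref{two}). For $s<\ell/2$ the right side is at most $-1$.

\step{Shocks.} If $y_i\ge b>0$ on $[A,B]$ with $A\ge\ell$, then (\ref{approx}) gives
\[
y_{i+1}\ge\rho_{i+1}f(b)-2e^{-R}-o(1)\quad\text{on }[A+R,B].
\]
Before a shock, $y_i\ge1/2$ on $[A+R,B-R]$. For large $R$, the shock lowers this level to no less than $e^{-2T}/4$. Each following ordinary step multiplies the level by at least $1+c_*$, until it reaches $1-\theta_0$. After a bounded number $J$ of steps we therefore regain the bound $\psi_{A+O(1),B-O(1)}-\theta_0$. Shocks have probability $O(1/L)$ per step. So their number is bounded in probability, and w.h.p.\ none lies within $J+1$ steps of another.

\step{Conclusion.} Sum the recursion for $\theta$ in (\ref{ord}) from $t_1$ to $t$. Up to constants, $A$ and $B$ deviate from motion at speed $v$ by at most
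\[
1+\#\{\text{shocks}\}+\sum_iz_i+L/\ell .
\]
This is $o(\ell)$ w.h.p., so the conditions $A\ge\ell$ and $B-A\ge\ell$ are maintained. At time $t-1$ we have $A=s_N-\ell+o(\ell)$ and $B=s_N+\ell+o(\ell)$. The last $\ell$ steps are quiet w.h.p., so $\theta\to0$ and $\rho_t\to1$. Hence $x_{t-1}(n)\to1$ uniformly for $N/L\le n\le N$, and (\ref{mag}) completes the proof. $\square$

\head{Proof of Theorem 2.}
We use the energy of Goles and Olivos \cite{go}, which majority steps cannot increase. The task is to show that it falls at a rate of order $N$ whenever the minority has a certain small linear size. Sparsity alone does not give this when sites of degree two or three are present.

The volume $\vol(U)$ is the sum of the degrees in $U$. A {\it $p$-chain} is a sequence of sites $i_0>\dots>i_p$ in which each $i_j$, $j\ge1$, receives exactly one edge from younger sites, and that edge comes from $i_{j-1}$.

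\head{Lemma 3.} {\it Fix $\delta,\eps\in(0,1)$ and $p\ge1$, and put $\eta=3/\ln(1/\eps)$. W.h.p.:

(i) every set of at most $\delta N$ sites has volume at most $C\delta^{1/5}N$, with $C=C(m)$;

(ii) every set $U$ with $\vol(U)\le\eps N$ spans at most $|U|+\eta\eps N$ edges;

(iii) if $m=2$, there are at most $3e^pN/(p+1)!$ disjoint $p$-chains.}

\step{Proof.} Fix $U$ and let $V_n=\sum_{j\in U,\,j\le n}d_j(n)$. Site $n+1$ sends a binomial number of edges into $U$, with parameters $m$ and $\pi_n=V_n/2mn$.

(i) Let $n_0=\lceil\delta N\rceil$ and $\theta_n=\frac12(n_0/n)^{3/4}$. For $n\ge n_0$ we have
\[
\theta_{n+1}+\frac{e^{\theta_{n+1}}-1}{2n}\le\theta_{n+1}\Big(1+\frac{0.65}n\Big)\le\theta_n .
\]
So $e^{\theta_nV_n}$ is a supermartingale, apart from a factor $e^{m/2}$ for each site of $U$. Thus $\E e^{\theta_NV_N}\le e^{mn_0+m|U|/2}$. Markov's inequality and a union bound over at most $(e/\delta)^{\delta N}$ sets give $V_N\le C\delta^{1/4}\ln(e/\delta)N$.

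(ii) Let $e_n$ count the non-loop edges inside $U$ among the first $n$ sites. Define $w_N=1/2$ and
\[
1/w_n-1=(1/w_{n+1}-1)(1+1/2n).
\]
Then $w_n\le\min\{1/2,\sqrt{n/N}\}$, $w_{n+1}e^{-(1-w_{n+1})/2n}\le w_n$, and $w_{n+1}/w_n\le1+1/2n$. Put $Z_n=w_n^{V_n}\eps^{-e_n}{\bf1}\{V_n\le\eps N\}$.

If $n+1\notin U$, the second of these inequalities shows that the conditional mean of $Z_{n+1}$ is at most $Z_n$. If $n+1\in U$, that mean is at most
\[
Z_n\,(w_{n+1}/w_n)^{V_n}\big(w_{n+1}+\pi_nw_{n+1}^2/\eps\big)^m\le e^mZ_n,
\]
because $V_n\le2mn$, and $\pi_nw_{n+1}^2/\eps\le(n+1)/2mn\le1/2$ when $V_n\le\eps N$. Only sets with $m|U|\le\eps N$ matter, and for them $\E Z_N\le e^{\eps N}$. So $U$ violates (ii) with probability at most $(2e)^{\eps N}\eps^{|U|+\eta\eps N-m}$. Since $\sum_U\eps^{|U|}\le e^{\eps N}$, the total is at most $\eps^{-m}(2/e)^{\eps N}\to0$.

(iii) Prescribe $k$ disjoint chains. Let $P$ be the set of their $kp$ receiving sites, and let $j_n=|P\cap\{1,\dots,n\}|$. Note that $1\notin P$. If site $n+1$ is not prescribed to send an edge to $P$, it must avoid $P$, which has conditional probability at most $e^{-j_n/n}$. Otherwise it must hit a given $i\in P$ of current degree two, which has conditional probability at most $1/n\le(e/i)\,e^{-j_n/n}$. The product of these bounds is at most
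\[
\prod_{i\in P}\frac ei\exp\Big(-\sum_{n=i}^{N-1}\frac1n\Big)\le\Big(\frac eN\Big)^{kp}.
\]
The expected number of such families is therefore at most $\mu^k/k!$, where $\mu=e^pN/(p+1)!$. This tends to zero for $k=\lfloor3\mu\rfloor+1$. $\square$

\smallskip
Let $H$ be the bipartite double cover. It has two layers, each a copy of the sites, and each edge $ij$ joins $i$ in either layer to $j$ in the other. For $U\subset H$, let $b(U)$ count the edges leaving $U$. A vertex $x\in U$ of degree $d_x$ with $k_x$ edges into $U$ is {\it weak} if $k_x\le d_x/2$, and {\it strong} otherwise.

\head{Lemma 4.} {\it For small enough $\eps$, w.h.p.\ every $U\subset H$ with $\vol(U)\le\eps N$ satisfies:

(a) if $b(U)\le\eps N/40$, then $\vol(U)\le\eps N/4$;

(b) if $\vol(U)\ge\eps N/100$, then its weak vertices have volume more than $\eta\eps N$.}

\step{Proof.} Let $U_0,U_1$ be the sets of sites in the two layers of $U$. The number of edges of $H$ inside $U$ is at most the number spanned by $U_0\cup U_1$ plus the number spanned by $U_0\cap U_1$. Lemma 3(ii) therefore gives
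\begin{equation}\label{sparse}
\sum_{x\in U}(k_x-2)\le4\eta\eps N .
\end{equation}

(a) Let $U'$ be the part of $U$ with degree at least three. By (\ref{sparse}), $b(U)\ge\vol(U')/3-4\eta\eps N$. Vertices of degree two are never adjacent, so $\vol(U\setminus U')\le b(U)+\vol(U')$. Hence $\vol(U)\le7b(U)+24\eta\eps N$, which suffices for $\eta\le1/400$.

(b) Suppose the weak vertices have volume at most $\eta\eps N$. They satisfy $k_x-2\ge-d_x$. Strong vertices satisfy $k_x\ge2$, and $k_x-2\ge d_x/5$ if $d_x\ge4$. Let $U''$ be the set of strong vertices of degree at most three. Then (\ref{sparse}) gives $\vol(U\setminus U'')\le26\eta\eps N$.

A vertex of $U''$ receives at most one edge, so it sends at least one edge into $U$. Choose one such edge for each vertex. These edges split $U''$ into disjoint directed paths, each ending with an edge into $U\setminus U''$. So there are at most $26\eta\eps N$ paths. For $m\ge3$ each path is a single vertex.

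For $m=2$, cut the paths into lifts of $p$-chains with $p=\lfloor10^{-4}/\eta\rfloor$, leaving at most $p$ vertices of each path. The projection of each piece meets at most $p+1$ other projections. By Lemma 3(iii),
\[
|U''|\le26p\eta\eps N+3(p+1)(p+2)\frac{e^pN}{(p+1)!}.
\]
As $p$ is of order $\ln(1/\eps)$, the last term is $o(\eps)N$ when $\eps\to0$. Thus $\vol(U)\le(0.0078+o(1))\eps N$ for every $m$, a contradiction. $\square$

\smallskip
Fix such an $\eps\le\eps_0$, and put $J=\lceil1/\eta\rceil+1$. Lemma 3(i) will be used for only finitely many values of its parameter. Store $S_t$ in layer $t\bmod2$ of $H$ and $S_{t-1}$ in the other layer, with $S_{-1}=S_0$. Let $U_t$ be the set of down vertices.

A step updates one layer by majority. If a vertex changes its stored value without a tie, call this a {\it descent}. It lowers $b$ by at least one and at most its degree. A change at a tie leaves $b$ fixed. By Lemma 3(i) the noise raises $b$ by at most $\nu N$, where $\nu=C\delta^{1/5}$. Also $\vol(U_{t+1})\le3\vol(U_t)+\nu N$. So, if $\nu\le\eps/4$, Lemma 4(a) shows inductively that
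\begin{equation}\label{inv}
\vol(U_t)\le\eps N/4\quad\text{as long as }b\le\eps N/40 .
\end{equation}
Consider a block of $J$ steps that starts with $\vol(U)\le\eps N/4$ and $\eps N/80\le b(U)\le\eps N/50$.

\step{A reference run.} Run the block without noise, resolving every tie upwards. We claim that the set $D$ of vertices which descend has volume greater than $\nu_0N$, where $\nu_0=\min\{\eta\eps/2,\eps/400J\}$.

Suppose not. Then $b\ge\eps N/100$ throughout, and Lemma 4(b) applies at every step. After the first step all weak vertices lie in the layer about to be updated, and the next update removes them from $U$. Vertices enter $U$ only by descents. So each of the remaining $J-1$ steps lowers $\vol(U)$ by at least $\eta\eps N/2$. This is impossible, since $\vol(U)\le\eps N/4$. The claim follows, and Lemma 3(i) gives $|D|\ge c_1N$ with $c_1=c_1(m,\eps)>0$.

\step{The true run.} At most $4mN/d$ vertices of $H$ have degree above $d$. Apply Lemma 3(i) $J$ times. For a large constant $d$, fewer than $c_1N/2$ vertices lie within distance $J$ of these hubs. Among the remaining vertices of $D$ we can choose $c_1N/2d^{2J+2}$ whose balls of radius $J$ are disjoint.

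For each ball, all its coins in the block point up with probability at least $2^{-Jd^{J+1}}$, independently of the other balls. So, for constants $c_2,c_3>0$ independent of $\delta$, at least $2c_2N$ balls have this property, with probability at least $1-e^{-c_3N}$. The noise touches at most $J\delta N$ balls. In an untouched ball with this property, the true and reference runs agree after $i$ steps within distance $J-i$ of the centre. The centre therefore descends in the true run too. If $J\delta\le c_2$, the block contains at least $c_2N$ descents.

Choose $\delta$ so small that also $J\nu\le\min\{c_2,\eps/200\}$, and that $b\le\vol(U)\le\eps N/50$ initially. Then such a block ends with $b$ no larger than at its start, except with probability $e^{-c_3N}$. A block starting with $b<\eps N/80$ always ends with $b\le\eps N/50$. In both cases $b\le\eps N/40$ throughout the block. A union bound over $e^{c_3N/2}$ blocks and (\ref{inv}) prove the theorem. $\square$

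\head{Proof of Theorem 3.}
Note that $\lambda=\E\ln(a\rho_t)$.

(a) Induction on $t$ in (\ref{sol}) gives $\E|y_t(s)-X_t|\to0$ as $s\to\infty$, and (\ref{mag}) gives the first claim. Extend the $\rho_t$ to an independent two-sided sequence. Let $X^{(k)}$ be the value at time 0 of the recursion started from 1 at time $-k$. It has the law of $X_k$ and decreases in $k$.

Since $f(x)\le ax$ on $[0,1]$, we have $X^{(k)}\le\prod_{i<k}a\rho_{-i}$. If $\lambda\le0$, the logarithm of this product is a random walk with lower limit $-\infty$. Since $1/f(x)\le1/ax+C$ on $(0,1]$, we also have
\[
1/X^{(k)}\le C\sum_{j\ge1}\prod_{i<j}(a\rho_{-i})^{-1},
\]
which is almost surely finite if $\lambda>0$.

(b) Realise the dynamics by setting $S_t(i)=1$ when an independent uniform variable is at most $(1+\rho_th)/2$, where $h\in\{0,\pm1\}$ is the sign of the neighbours' sum. Almost surely there are arbitrarily early steps that fix all spins regardless of the past. This defines the stationary history. Under $\langle\cdot\rangle$ it is symmetric under spin reversal and monotone in independent variables. By Harris' inequality \cite{harris}, increasing functions of the spins are positively correlated.

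\step{Upper bound.} Put $\mu_t(s)=e^s\E[\,|y_t(s)|\mid z\,]$. By (\ref{sol}), $\mu_t(s)\le C(1+s)+a\rho_t\int_0^s\mu_{t-1}$. Iteration and the strong law of large numbers give
\[
\mu_t(s)\le C(1+s)\sum_{k\ge0}\frac{s^k}{k!}\prod_{i<k}a\rho_{t-i}\le\exp\{s(e^\lambda+o(1))\}.
\]
Together with $|x_t|\le1$, this yields, for fixed $t$,
\begin{equation}\label{up}
\E[\,|x_t(n)|\mid z\,]\le n^{\beta-1+o(1)}.
\end{equation}
As $\beta>1/2$, (\ref{mag}) and Markov's inequality give $\langle|M_0|\rangle\le N^{\beta+o(1)}$ w.h.p.

\step{Lower bound: one block.} Fix a large $\Delta$. Put $k=\lfloor\Delta e^\lambda\rfloor$ and $J=\lfloor(L-\frac12\ln L)/2\Delta\rfloor$. For $0\le j\le J$ let $n_j=\lfloor Ne^{-2\Delta(J-j)}\rfloor$ and $t_j=-k(J-j)$. Then $n_0$ is of order $\sqrt L$. Define the independent, identically distributed variables
\[
w_j=e^{-\Delta}\frac{\Delta^k}{k!}\prod_{t_j<t\le t_{j+1}}a\rho_t .
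\]
By Stirling's formula, $\ln w_j$ has mean $\Delta(e^\lambda-1)+O(\ln\Delta)$ and variance $O(\Delta)$. Therefore
\begin{equation}\label{drift}
\E\ln\min\{1,w_j/4\}=2\Delta(\beta-1)+O(\sqrt\Delta).
\end{equation}

Write $x_i=x_{t_{j+1}-i}(n_j)$ for $i\ge0$. Let $F(x)$ be the value of $x_{t_{j+1}}(n_{j+1})$ obtained from these data by (\ref{rec}) with $\xi=0$. The discrete Gronwall inequality gives
\begin{equation}\label{err}
\E[\,|x_{t_{j+1}}(n_{j+1})-F(x)|\mid\mathcal F_{n_j}]\le C(\Delta)/\sqrt{n_j}.
\end{equation}
The function $F$ is odd, and $0\le\partial F/\partial x_i\le a^i\Prob(B=i)$. Here $B$ is a sum of independent Bernoulli variables with means $\gamma_n$, $n_j\le n<n_{j+1}$, and is asymptotically Poisson with mean $\Delta$. At $x=0$ we have $\partial F/\partial x_k=(1+o(1))w_j$. Hence there are constants $h,c'>0$ and $R'\ge R\ge k$, depending on $\Delta$, such that for large $N$:

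(F1) $\partial F/\partial x_k\ge w_j/2$ whenever $|x_i|\le h$ for all $i\le R$;

(F2) $F(x)\ge c'$ whenever $x_i\ge0$ for all $i\le R'$ and $x_i\ge h$ for some $i\le R$.

\noindent For (F1), use the continuity of $f'$ and the summable bound on distant derivatives. For (F2), use $f(x)\ge x$ on $[0,1]$. This shows that a single entry $x_i=h$, with all others zero, gives $F\ge he^{-2Ti}\Prob(B=i)$. Then choose $R'$ large.

Put $b_0=\min\{h,c'/2\}$ and $b_{j+1}=b_j\min\{1,w_j/4\}$. Let $q_j$ be the $\langle\cdot\rangle$-probability of $x_{t_j}(n_j)\ge b_j$, that is, of $x_k\ge b_j$. Let $q_j'$ be that of $F(x)\ge2b_{j+1}$. We claim that
\begin{equation}\label{block}
q_j'\ge\min\{q_j/4,\ c''\},\qquad c''=2^{-R'}/8(R+1).
\end{equation}

Suppose first that $\max_{i\le R}|x_i|>h$ has probability more than $1/4$. By symmetry, $x_i>h$ has probability at least $1/8(R+1)$ for some $i\le R$. Harris' inequality and (F2) give $q_j'\ge c''$.

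Otherwise, form $\hat x$ by setting $x_k$ to zero and replacing each other $x_i$, $i\le R$, by $\min\{x_i,h\}$. The event
\[
\{F(\hat x)\ge0,\ \ x_i\ge-h\text{ for all }i\le R\}
\]
is increasing. Its probability is at least $1/2-1/4$, because $F$ with $x_k$ set to zero has a symmetric law. On its intersection with $\{x_k\ge b_j\}$, (F1) gives $F(x)\ge w_jb_j/2$. Harris' inequality now proves (\ref{block}).

\step{Lower bound: iteration.} By (\ref{err}), the error exceeds $b_{j+1}$ with conditional probability at most $\eps_j=C(\Delta)/(b_{j+1}\sqrt{n_j})$. Apply Markov's inequality to the edges of the sites after $n_j$. It gives $q_{j+1}\ge q_j'/2$, except with probability $2\eps_j$.

For large $\Delta$ the drift (\ref{drift}) exceeds $-\Delta$, while $\sqrt{n_j}$ grows like $\sqrt{n_0}\,e^{j\Delta}$. So $\sum_j\eps_j\to0$ in probability. Also $q_0\ge2^{-n_0}$ by Harris' inequality. Thus w.h.p.\ $q_J\ge8^{-J}\min\{2^{-n_0},c''\}$, and by (\ref{drift})
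\[
\langle|x_0(N)|\rangle\ge b_Jq_J\ge N^{\beta-1-O(\Delta^{-1/2})}.
\]

It remains to remove the degree weights. In (\ref{rec}) we may replace $\rho_tf(x_{t-1}(n))$ by $S_t(n+1)$, at the cost of changing the martingale difference. For $n=\lfloor N^{1-\eps}\rfloor$ this gives
\[
x_0(N)=e^{s_n-s_N}x_0(n)+\sum_{n\le j<N}c_{jN}S_0(j+1)+O(\sqrt{L/N})
\]
in mean square. Multiply by $Y=\operatorname{sign}x_0(N)$ and average. Every $\langle S_0(j)Y\rangle$ is nonnegative by Harris' inequality, and $c_{jN}\le CN^{-1+\eps/2}$ in the sum. So w.h.p.
\[
\langle|x_0(N)|\rangle\le CN^{-\eps/2}\langle|x_0(n)|\rangle+CN^{-1+\eps/2}\langle|M_0|\rangle+N^{-1/2+o(1)}.
\]
By (\ref{up}) the first term is at most $N^{\beta-1-\eps(\beta-1/2)+o(1)}$. For large $\Delta$ the first and last terms are negligible. Letting $\Delta\to\infty$ and then $\eps\to0$ completes the proof. $\square$

\bigskip
{\bf Discussion}

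On {\it directed} networks with $\alpha=1$, Theorem 1 proves the exponential decay seen in \cite{lima}, identifies its rate $g/\ln N$, and describes single samples as well. For $\alpha<1$ and $m\ge3$, Theorem 3 shows that the reported absence of a transition does not hold for the model defined here. The proof of part (b) also applies to constant noise $\rho=1-2q$ with $0<q<1/2$. For the parallel majority-vote model on these networks it gives $\beta=\min\{1,(1+a(1-2q))/2\}$.

On {\it undirected} networks, Theorem 2 proves persistence of the magnetisation down to $m=2$, the value simulated in \cite{lima}. It holds on the optimal time scale and against arbitrary weak noise. Some restriction on $T$ is necessary at finite $N$. A step with $z_t\ge\ln N$ leaves the spins within total variation distance $1/2N$ of uniform, after which the mean of $M$ is at most 1 in modulus, by symmetry. For $\alpha=1$, $T=1000$ and $N=10^4$, about half of all steps are of this kind. So the positive magnetisation reported there at that amplitude cannot persist in our model.

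Our results have three limits. The constant $\delta$ in Theorem 2 is small and not explicit, so the amplitudes $T\ge1$ of the undirected simulations are not covered. Below $T_c$ we prove the stationary exponent $\beta=1$, but not that $\langle|M|\rangle/N$ stays bounded away from zero. Finally, we treat only parallel updating.

\end{document}
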